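\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{times}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\begin{document}
\begin{titlepage}
\title{Color bounds on the reflective scattering mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proposed connection between reflective scattering and a color conducting medium is studied in the Wilson-line representation of the elastic amplitude. Such a medium can reflect, but the group $SU(3)$ limits the reflection. For a proton of any parton content in a homogeneous medium, the amplitude obeys $f\leq 9/16$ in the limit of short screening length. For three constituents in any color field, $f\leq 3/4$. Both bounds are sharp. The unitarity limit $f=1$ is excluded for every normalizable state and every field.
\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section{Introduction}
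The share of elastic scattering in $pp$ collisions grows with energy. Unitarity allows this growth to continue past the black disk limit. The amplitude $f(s,b)$ at impact parameter $b$ then exceeds $1/2$ and the matrix element $S=1-2f$ is negative, which defines the reflective scattering mode \cite{refl}. An analysis of the data at $\sqrt s=13$ TeV gives $f(s,0)=0.512\pm0.001\pm0.004$ \cite{alkin}, although the significance of the excess is disputed \cite{kmr}.

Troshin and Tyurin \cite{source} proposed that this mode signals the formation of a color conducting medium. In their picture a reflecting disk is surrounded by a black ring, and $S\to-1$ at its center as $s\to\infty$. The proposal was developed in \cite{cond,ability} and restated recently in \cite{scales}. It rests on an analogy with the reflection of light by a metal. The analogy does not tell us which color media give $S<0$, or how negative $S$ can be.

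These questions become precise when the passage of fast partons through a medium is described by Wilson lines \cite{nacht,bal,cgc}. The closest earlier result is due to Lappi, Ramnath, Rummukainen and Weigert \cite{lappi}. They observed that the matrix element of a $q\bar q$ dipole lies in the triangle whose vertices are the cube roots of unity. Their argument uses the eigenvalues of one unitary matrix. It does not cover a baryon, which involves two noncommuting matrices, or general states with gluons and sea quarks.

Here we prove three statements.
\begin{enumerate}
\item The triangle bound holds for three constituents in arbitrary color representations, and for any number of partons in an Abelian field. Hence $f\leq3/4$.
\item For any state and any field, $1+\re S\geq 1/(12800\,\bar n^4)$, where $\bar n$ is the mean number of partons in the projectile.
\item In a homogeneous medium with short screening length, $S$ can be calculated for any Fock state. For a proton $f\leq9/16$, and a medium of $Z_3$ domains makes $S$ negative for every proton wave function.
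\end{enumerate}
The Wilson-line representation is our physical assumption. Within it we use no expansion in the field strength or in $1/N_c$.

\section{Reflective scattering mode and Wilson lines}
We keep $S(s,b)$ complex and denote by $f$ the imaginary part of the amplitude. Then
\begin{equation}
f=\frac{1-\re S}{2},\qquad h_{inel}=\frac{1-|S|^2}{4},
\end{equation}
\begin{equation}\label{sig}
\sigma_{tot}=4\int d^2b\,f,\qquad \sigma_{el}=\int d^2b\,|1-S|^2 .
\end{equation}
Reflection means $f>1/2$, and unitarity saturation means $f\to1$.

A fast parton keeps its transverse position $\mathbf r$ while it crosses the medium. Its color is rotated by the Wilson line $V(\mathbf r)\in SU(3)$, taken in its own representation $R$. Fix a configuration of the projectile, i.e. the number $n$ of partons and their types, positions, momentum fractions and helicities. What remains of the wave function is a normalized color singlet vector $\psi$. Put
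\begin{equation}\label{u}
u=\langle\psi|U|\psi\rangle,\qquad U=R_1(V_1)\otimes\dots\otimes R_n(V_n),\qquad V_j=V(\mathbf r_j).
\end{equation}
The helicity conserving elastic matrix element is \cite{nacht,bal,cgc}
\begin{equation}\label{S}
S(s,b)=\overline{u}.
\end{equation}
The bar denotes the average over the configurations, weighted with the squared wave function, and over the field $V$, weighted with a probability distribution.

As in the color glass condensate approach, the projectile is described at a fixed rapidity cutoff. All the energy dependence is then carried by the distribution of $V$, which is otherwise arbitrary.\footnote{Eq. (\ref{S}) is often called eikonal. It should not be confused with the unitarization $S=e^{-\Omega}$ with real $\Omega$, which excludes reflection from the start.}

Let $\omega=e^{2\pi i/3}$, let $Z_3=\{1,\omega,\omega^2\}$, and let $\Delta$ be the filled triangle with these vertices. It is convex and closed under multiplication, and it contains $\tr V/3$ for every $V\in SU(3)$ \cite{lappi}. A point $z\in\Delta$ has the form $p_0+p_1\omega+p_2\omega^2$ with probabilities $p_i$. Since $p_i(1-p_i)\leq1/4$,
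\begin{equation}\label{cube}
\re z\geq-\frac12,\qquad
\re z^3=1-\frac92\sum_i p_i^2(1-p_i)\geq-\frac18 .
\end{equation}
The set of cubes of points of $\Delta$ is also known as the range of the third-order Bargmann invariant \cite{barg}.

\section{Reflection of three constituents}
We begin with an auxiliary fact. {\it For any complex $3\times3$ matrices $A$ and $B$ there is $c\in SU(3)$ such that}
\begin{equation}\label{lem}
\tr c=\tr Ac=\tr Bc=0 .
\end{equation}
This is a statement of Borsuk--Ulam type. The underlying $Z_3$ index of the flag manifold was computed in \cite{basu}, but a direct proof is short.

A traceless element of $SU(3)$ has characteristic polynomial $\lambda^3-1$. These elements therefore form the conjugacy class $F$ of $c_0={\rm diag}(1,\omega,\omega^2)$. This class is the flag manifold $SU(3)/U(1)^2$. It has only even-dimensional cells, so $H_3(F)=0$. If Eq. (\ref{lem}) had no solution, normalizing the vector $(\tr Ac,\tr Bc)$ would give a continuous map
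\[
\phi:F\to S^3\subset\mathbf C^2,\qquad \phi(\omega c)=\omega\phi(c).
\]

Let $P$ be the cyclic permutation matrix with $Pc_0P^{-1}=\omega c_0$. It is a real rotation of order three. We can thus choose the covering $\rho:SU(2)\to SO(3)$ so that $P=\rho(p)$ with $p={\rm diag}(\omega,\omega^2)$. Identify $g\in SU(2)$ with its first column, a point of $S^3$. Then $g\to gp$ is multiplication by $\omega$, and the map
\[
\Phi(g)=\phi\big(\rho(g)c_0\rho(g)^{-1}\big)
\]
of $S^3$ to itself commutes with this free action of $Z_3$. The Lefschetz number $1-\deg\Phi$ of such a map is divisible by three \cite{dold}. But $\Phi$ factors through $F$, so $\deg\Phi=0$. This contradiction proves Eq. (\ref{lem}).

The first bound now follows. {\it If the matrices $V_1,\dots,V_n$ span a complex linear space of dimension at most three, then for any unitary representations $R_j$ and any singlet $\psi$}
\begin{equation}\label{tri}
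u\in\Delta .
\end{equation}
Indeed, label the lines so that $V_1,V_2,V_3$ span this space, with repetitions if necessary. Take $c$ from Eq. (\ref{lem}) with $A=V_2V_1^\dagger$ and $B=V_3V_1^\dagger$, and put $c'=V_1^\dagger c$. By linearity every $V_jc'$ is traceless, and hence $(V_jc')^3=1$. The unitary operator
\[
W=R_1(V_1c')\otimes\dots\otimes R_n(V_nc')
\]
therefore satisfies $W^3=1$. A singlet is unchanged by the global rotation $c'$, so $W\psi=U\psi$. Thus $u=\langle\psi|W|\psi\rangle$ is a convex combination of $1$, $\omega$ and $\omega^2$, as claimed.

The hypothesis always holds for $n\leq3$. It holds for three compact constituents with any color content, since the partons of each constituent share one Wilson line. It also holds for every $n$ if the Wilson lines commute, because they are then simultaneously diagonal. In all these cases averaging gives
\begin{equation}\label{b34}
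S\in\Delta,\qquad f\leq\frac34 .
\end{equation}

Eq. (\ref{b34}) cannot be improved. Three quarks localized in regions with $(V_1,V_2,V_3)=(1,1,\omega^k)$ have $u=\omega^k$, and mixtures of these three fields fill $\Delta$.

The bound is stronger when the three quarks are distributed independently with a common density $w(\mathbf r)$, as in a mean-field model. For a given field
\[
u=\frac16\,\epsilon_{abc}\epsilon_{a'b'c'}V_1^{aa'}V_2^{bb'}V_3^{cc'},
\]
so the average over positions is $\det M$, where $M=\int d^2r\,w(\mathbf r)V(\mathbf r)$. The singular value decomposition gives $M=e^{i\varphi}g_1Dg_2$ with $g_{1,2}\in SU(3)$ and a diagonal matrix $D\geq0$. The matrix $e^{i\varphi}D$ is again an average of elements of $SU(3)$, so $z=e^{i\varphi}\tr D/3$ lies in $\Delta$. The inequality of arithmetic and geometric means gives $\det M=(tz)^3$ with $0\leq t\leq1$. By Eq. (\ref{cube}), {\it independent quarks obey}
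\begin{equation}\label{indep}
\re S\geq-\frac18,\qquad f\leq\frac9{16}
\end{equation}
{\it in an arbitrary color field.}

\section{Reflection of an arbitrary Fock state}
Consider now any number of quarks, antiquarks and gluons, with no restriction on the field. We show that {\it nearly elastic scattering is possible only near a cube root of unity:}
\begin{equation}\label{rigid}
{\rm dist}(u,Z_3)\leq80\,n(n-1)\,\varepsilon,\qquad \varepsilon=\sqrt{1-|u|^2}.
\end{equation}
The reason is that color correlations between partons with very different Wilson lines would cause inelasticity. If such correlations are absent, $U$ acts on $\psi$ almost as an element of the center. Below, $\|\cdot\|$ is the Hilbert--Schmidt norm.

{\it Color correlations.} Let $T_j^a$ be the color generators of parton $j$. In a singlet state
\begin{equation}\label{C}
\langle T_j^a\rangle=0,\qquad \langle T_j^aT_k^b\rangle=\frac{\delta^{ab}}{8}C_{jk},\qquad \sum_kC_{jk}=0,
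\end{equation}
where $C_{jk}$ is real and symmetric. Fix $j\neq k$. Choose $z\in Z_3$ so that $v=z\tr(V_jV_k^\dagger)/3$ has the largest real part, and define $\gamma=\gamma_{jk}\in[0,\pi/2]$ by $\cos\gamma=\re v$.

We have $U^\dagger T_j^aU=O_j^{ab}T_j^b$, where $O_j$ is the orthogonal adjoint matrix of $V_j$. Put
\[
K=1-O_jO_k^T,\qquad Q=K^{ab}T_j^aT_k^b .
\]
Eq. (\ref{C}) gives
\[
\langle\psi|Q|\psi\rangle-\langle U\psi|Q|U\psi\rangle=\frac18C_{jk}\|K\|^2 .
\]
The Casimir operators do not exceed 3, so the Schwarz inequality bounds the operator norm of $Q$ by $3\|K\|$. The projectors on $\psi$ and $U\psi$ differ by $2\varepsilon$ in trace norm. Therefore $|C_{jk}|\,\|K\|\leq48\varepsilon$.

Since $v\in\Delta$, we have $|{\rm Im}\,v|\leq(1-\cos\gamma)/\sqrt3\leq\sin\gamma/\sqrt3$. The adjoint character is $|\tr V|^2-1$, and so
\[
\|K\|^2=18(1-|v|^2)\geq12\sin^2\gamma\geq48\gamma^2/\pi^2 .
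\]
Consequently
\begin{equation}\label{corr}
|C_{jk}|\,\gamma_{jk}\leq4\sqrt3\,\pi\varepsilon\leq22\,\varepsilon .
\end{equation}

{\it Logarithms of the Wilson lines.} Next we construct traceless Hermitian matrices $X_j$ with $e^{iX_j}\in Z_3V_j$. A logarithm has a cut, and we place the cut at random so that nearby lines are rarely separated by it. We use the rounding into three sectors introduced by Goemans and Williamson \cite{gw}.

Let $G$ be a $3\times3$ matrix of independent standard complex Gaussian variables. For each $j$ choose $z_j\in Z_3$ so that $V_j'=z_jV_j$ satisfies $\arg\tr GV_j'\in[0,2\pi/3)$. Independently, choose $\alpha$ uniformly in $[0,2\pi)$. Write $V_j'=e^{iY_j}$ with the eigenvalues of $Y_j$ in $[\alpha,\alpha+2\pi)$, and let $X_j$ be the traceless part of $Y_j$. Since $\tr Y_j$ is a multiple of $2\pi$, we have $e^{iX_j}\in Z_3V_j$.

Take eigenvalues $\lambda$ of $V_j'$ and $\lambda'$ of $V_k'$, at angular distance $t\leq\pi$. The cut falls between them with probability $t/2\pi$. The mean square difference of their arguments is thus
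\[
t^2\Big(1-\frac t{2\pi}\Big)+(2\pi-t)^2\frac t{2\pi}=t(2\pi-t)\leq\pi^2\min(1,|\lambda-\lambda'|).
\]
Both $\|Y_j-Y_k\|^2$ and $\|V_j'-V_k'\|^2$ are sums of squared eigenvalue differences, weighted with the same squared overlaps of eigenvectors. These weights add up to 3. The Schwarz inequality then gives, for the mean over $\alpha$,
\begin{equation}\label{alpha}
\mathbf E_\alpha\|X_j-X_k\|^2\leq\pi^2\min\big(3,\sqrt3\,\|V_j'-V_k'\|\big).
\end{equation}

If the numbers $z\tr GV_j$ and $\tr GV_k$ lie in the same one of the three sectors, then $z_j=zz_k$ and $\|V_j'-V_k'\|^2=6-6\cos\gamma\leq3\gamma^2$. Otherwise these numbers are separated by one of the three straight lines containing the sector boundaries. Their projections on any direction are real Gaussian variables with correlation $\cos\gamma$, and such variables have opposite signs with probability $\gamma/\pi$. The second case therefore has probability at most $3\gamma/\pi$. Eq. (\ref{alpha}) yields
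\begin{equation}\label{log}
\mathbf E\|X_j-X_k\|^2\leq(3\pi^2+9\pi)\gamma_{jk}\leq58\,\gamma_{jk}.
\end{equation}

{\it Distance to the center.} Write $X_j=x_j^at^a$ with $\tr t^at^b=\delta^{ab}/2$, and put $X=\sum_jx_j^aT_j^a$. Then $U=z_0e^{iX}$ with some $z_0\in Z_3$. Use Eq. (\ref{C}) and the inequality $|e^{ix}-1-ix|\leq x^2/2$. For every choice of $G$ and $\alpha$ we obtain
\[
{\rm dist}(u,Z_3)\leq\frac12\langle X^2\rangle=-\frac1{16}\sum_{j\neq k}C_{jk}\|X_j-X_k\|^2 .
\]
Average over $G$ and $\alpha$, and apply Eqs. (\ref{corr}) and (\ref{log}). Since $58\cdot22/16<80$, this proves Eq. (\ref{rigid}).

Now put $\eta=1+\re u$. As $|u|\leq1$, both $|1+u|^2$ and $\varepsilon^2$ are at most $2\eta$. The point $-1$ lies at distance 1 from $Z_3$, so
\[
1\leq|1+u|+{\rm dist}(u,Z_3)\leq80\,n^2\sqrt{2\eta}.
\]
Let $P_n$ be the probability of finding $n$ partons in the projectile, and let $\bar n=\sum nP_n$. We use Eq. (\ref{tri}) for $n\leq3$, and then the convexity of $n^{-4}$. {\it For any color medium and at all $s$ and $b$,}
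\begin{equation}\label{gap}
1+\re S\geq\frac{P_2+P_3}{2}+\sum_{n\geq4}\frac{P_n}{12800\,n^4}\geq\frac1{12800\,\bar n^4}.
\end{equation}
The middle expression is positive for every normalizable state, even if $\bar n$ is infinite, and it does not depend on the energy. Hence $S\to-1$ is impossible.\footnote{This is not a consequence of color neutrality alone. For even $N_c$ the center contains $-1$, and a dipole with $V_1=-V_2$ has $u=-1$.}

\section{Reflection by a color conducting medium}
A conductor screens charges, and we take screening as the defining property of the medium. We assume that $V(\mathbf r_1),\dots,V(\mathbf r_n)$ are independent when all the mutual distances exceed a screening length $\xi$. We also assume that no color direction is preferred, i.e. the distribution of each $V(\mathbf r)$ is invariant under $V\to gVg^\dagger$. The distribution need not be Gaussian. The bounds below also hold for statistical mixtures of such media.

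By Schur's lemma the mean of $R(V)$ is a number times the unit matrix. For quarks, antiquarks and gluons these numbers are $\ell$, $\ell^*$ and $\ell_8$, where
\begin{equation}\label{ell}
\ell=\frac13\,\overline{\tr V}\in\Delta,\qquad
\ell_8=\frac{\overline{|\tr V|^2}-1}{8},\qquad \frac{9|\ell|^2-1}{8}\leq\ell_8\leq1 .
\end{equation}
If all the partons are farther apart than $\xi$, the mean of $u$ over the field is the product of these numbers, whatever the color vector $\psi$. Let $S_0$ be the average of this product over all configurations. Let $p(\xi)$ be the probability that some two partons are within the distance $\xi$. Then
\begin{equation}\label{err}
|S-S_0|\leq2p(\xi).
\end{equation}
The function $p(\xi)$ depends on the projectile only. It tends to zero as $\xi\to0$ for any normalizable state, since the configurations with coinciding partons have measure zero.

Each factor in the product lies in $\Delta$. Therefore $S_0\in\Delta$ and $f\leq3/4+p(\xi)$, for any Fock state and any transverse profile of the medium.

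Suppose now that the medium is homogeneous across the projectile. Let $P_{km}$ be the probability that the proton contains $k+3$ quarks, $k$ antiquarks and $m$ gluons. Then
\begin{equation}\label{main}
S_0=\ell^3\sum_{k,m}P_{km}\,|\ell|^{2k}\ell_8^{\,m}.
\end{equation}
The sum lies in $[-1/8,1]$ by Eq. (\ref{ell}), and so does $\re\ell^3$ by Eq. (\ref{cube}). A product of two such numbers is at least $-1/8$. Thus {\it a proton of any parton content in a homogeneous screening medium obeys}
\begin{equation}\label{b916}
\re S_0\geq-\frac18,\qquad f\leq\frac9{16}+p(\xi).
\end{equation}

Eq. (\ref{main}) also shows which media reflect. Screening alone is not enough. A Gaussian field with independent layers along the path, as in the McLerran--Venugopalan model \cite{mv}, gives $\ell=e^{-4\tau/3}$ and $\ell_8=e^{-3\tau}$, where $\tau\geq0$ measures the thickness. Here $S_0>0$, and a thick medium is black. If the distribution of $V$ is invariant under $V\to\omega V$, then $\ell=0$ and the medium is again black. {\it Reflection requires this center symmetry to be broken.}

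A reflecting medium does exist. Divide the transverse plane into cells of diameter $\xi$. In each cell independently, put $V=1,\omega,\omega^2$ with probabilities $1-2q$, $q$, $q$, where $0\leq q\leq1/2$. These Wilson lines are produced by a gauge field along $t^8$. Then $\ell=1-3q$ and $\ell_8=1$, so
\begin{equation}\label{dom}
S_0=\sum_{k,m}P_{km}\,(1-3q)^{2k+3}.
\end{equation}
For every proton wave function, $S_0$ is positive at $q<1/3$, zero at $q=1/3$ and negative at $q>1/3$. At $q=1/2$, a state of three quarks and any number of gluons has $S_0=-1/8$. The constant $9/16$ is therefore sharp in both Eq. (\ref{b916}) and Eq. (\ref{indep}).

A meson behaves differently. Every Fock component of a charged pion contains $k\geq1$ quarks and as many antiquarks, and it contributes $|\ell|^{2k}\ell_8^{\,m}$ to $S_0$. This is negative only if $\ell_8<0$. Eq. (\ref{ell}) then gives
\begin{equation}\label{meson}
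S_0\geq\min_{\ell}\,|\ell|^2\,\frac{9|\ell|^2-1}{8}=-\frac1{288}.
\end{equation}
In the domain medium $\ell_8=1$, and the pion is not reflected at all.

\section{Interpretation of the reflective mode}
The results support one part of the proposal of \cite{source}. Take a medium that is wide compared with the proton, and let $q$ in Eq. (\ref{dom}) decrease slowly from a value above $1/3$ at the center to zero at the periphery. We obtain a reflecting disk, a black ring at $q=1/3$ and an absorptive outer region. The sign change comes from the center phases collected by the three valence quarks.

The parameter $\ell$ that controls this transition is the light-like analog of the Polyakov loop, the order parameter of deconfinement. Center domains of the thermal Polyakov loop have been discussed for the quark--gluon plasma \cite{abm}, and center phases of baryonic loops are familiar from the vortex picture of confinement \cite{cornwall}. We do not claim that QCD dynamics produces the light-like domains used above.

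The other part of the proposal, total reflection, is incompatible with Eq. (\ref{S}). Let $S$ be real, as in \cite{source}, and suppose that $f\leq f_{max}$ at all $b$. Eq. (\ref{sig}) gives
\begin{equation}
\frac{\sigma_{el}}{\sigma_{tot}}\leq f_{max},\qquad \frac{\sigma_{inel}}{\sigma_{tot}}\geq1-f_{max}.
\end{equation}
By Eq. (\ref{gap}) there is always an energy-independent $f_{max}<1$. The inelastic cross-section must then grow as fast as the total one. This excludes the asymptotics $\sigma_{inel}\sim\ln s$, $\sigma_{tot}\sim\ln^2s$ of \cite{scales}.

The reflective ability $|S(s,0)|$, which tends to unity in \cite{ability}, is at most $1/2$ under Eq. (\ref{b34}). It is at most $1/8$ under Eq. (\ref{indep}), and also under Eq. (\ref{b916}) as $\xi\to0$. In these two cases $h_{inel}\geq63/256$ throughout the reflecting disk, so the central dip is at most $1/64$ of the black disk value. The value $f=0.512$ of \cite{alkin} is consistent with all the bounds. A value above $9/16=0.5625$ would exclude both independent quarks and a homogeneous medium with negligible $p(\xi)$.

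Two limitations remain. First, the constant in Eq. (\ref{gap}) is crude, and we have not determined whether the triangle bound holds for all $n$ in non-Abelian fields. Second, we have assumed straight-line propagation and a positive weight for the medium, and the former is questioned at strong coupling in \cite{scales}. If unitarity is saturated in hadron scattering, one of these assumptions must fail, since no color rotation of the partons of a fixed projectile can bring $S$ to $-1$.

\end{document}
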